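\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand\R{{\mathbb R}}
\newcommand\E{{\textnormal E}}
\newcommand\PP{{\textnormal P}}
\newcommand\Var{{\rm Var}}
\newcommand\I{{\mathbb I}}
\newcommand\HH{{\mathcal H}}
\newcommand\FF{{\mathcal F}}
\newcommand\Pb{\overline{\Phi}}
\title{\bf The Euler characteristic approximation as an upper bound for the tail of the maximum of a Gaussian field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a stationary Gaussian field and $M_S$ its maximum on a set $S$. In the plane, the record bound of Aza\"\i s and Pham for $\PP\{M_S\geq u\}$ is the Euler characteristic approximation plus a positive term that depends on the second derivative of $X$. We show that this term can be deleted, at every level $u\geq 0$, when the covariance has an axis of symmetry, in particular when $X$ is isotropic. For every other stationary field it can be reduced by a fixed proportion. In any dimension, and with no symmetry, we prove for smooth non-degenerate fields on convex bodies that the Euler characteristic approximation is an upper bound at high levels, and we obtain the exponential rate of its error.
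\end{abstract}

\textbf{Key-words:} Gaussian fields, distribution of the maximum, record method, Euler characteristic, Rice formula.\\
\indent\textbf{Classifications:} 60G15, 60G60, 60G70.

\section{Introduction}

Many tests in imaging and spatial statistics are calibrated by the probability that the maximum $M_S$ of a Gaussian field on a set $S\subset\R^d$ exceeds a level $u$. When the field is stationary and normalized and $S$ is convex, this probability is usually replaced by the expected Euler characteristic (EC) of the excursion set,
\begin{equation}\label{PE}
\PP_E(u)=\Pb(u)+\varphi(u)\sum_{j=1}^d\frac{V_j(S)}{(2\pi)^{j/2}}H_{j-1}(u).
\end{equation}
For $d=1$ this is Rice's upper bound, so the test is conservative. For $d\geq2$ the situation is as follows.
\begin{itemize}
\item The tube method (Sun \cite{Sun}), the double sum method (Piterbarg \cite{Pi}) and the EC method (Taylor, Takemura and Adler \cite{TTA}, Adler and Taylor \cite{AT}) justify (\ref{PE}) as $u\to\infty$. The error is super exponentially small, but the estimates concern its absolute value. An expansion for non convex planar sets is given in \cite{AP2}.
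\item The direct method (Aza\"\i s and Wschebor \cite{AW08}) gives an upper bound at every level. It is larger than $\PP_E$.
\item The record method (Rychlik \cite{Ry}, Mercadier \cite{Me}) also works at every level. Its best form known to us is Theorem 1 of Aza\"\i s and Pham \cite{AP}: if $S\subset\R^2$ is a Hausdorff limit of connected polygons $S_n$ and $\ell=\liminf_n\sigma_1(\partial S_n)$, then
\begin{equation}\label{PR}
\PP\{M_S\geq u\}\leq\PP_R(u)=\Pb(u)+\frac{\ell\,\varphi(u)}{2\sqrt{2\pi}}+\frac{\sigma_2(S)}{2\pi}\big[u^++\Delta_c(u)\big]\varphi(u),
\end{equation}
where $c^2=\Var(X''_{11})-1$ and $\Delta_c(u)=c\varphi(u/c)-|u|\Pb(|u|/c)>0$. Their Theorem 2 is a bound for convex bodies of $\R^3$, equal for $u\geq0$ to $\PP_E$ plus two positive terms.
\end{itemize}
Whether the EC approximation is itself an upper bound is stated as unknown in \cite[after Corollary 1]{AW08}. For the same reason the comparison of $\PP_E$ with $\PP_R$ is left undecided in \cite[Section 5]{AP}.

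In Section \ref{s2} we multiply $\Delta_c$ in (\ref{PR}) by an explicit factor. It never exceeds $4/5$, and it is zero when the covariance has an axis of symmetry. Thus, for an isotropic field on a planar convex set, $\PP\{M_S\geq u\}\leq\PP_E(u)$ for \emph{all} $u\geq0$, and no second derivative is needed. The gain comes from asking a record point to be a global maximum of its horizontal chord, and not merely a local one.

In Section \ref{s3} we prove $\PP\{M_S\geq u\}<\PP_E(u)$ for large $u$, in every dimension and without symmetry. For the usual isotropic models the threshold depends only on the dimension and on a lower bound for the diameter of $S$; it is not explicit. An estimate needed there is proved in Section \ref{s4}, and Section \ref{s5} gives some numerical values.

\subsection*{Notation}
\begin{itemize}
\item $\varphi$ and $\Phi$ are the standard normal density and distribution function, $\Pb=1-\Phi$, and $H_j=(-1)^j\varphi^{(j)}/\varphi$. We put $x^\pm=\max(\pm x,0)$. If $W$ is standard normal, $\E(u+cW)^+=u^++\Delta_c(u)$, with $\Delta_0=0$.
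\item $\sigma_j$ is the $j$-dimensional Hausdorff measure and $V_j$ the $j$-th intrinsic volume \cite{Sch}. For a planar convex body, $V_1=\sigma_1(\partial S)/2$ and $V_2=\sigma_2(S)$.
\item A polygon is a finite union of triangles. A convex body is a compact convex set with non-empty interior. $B(s,\rho)$ is a closed ball.
\item $f'_i,f''_{ij}$ are partial derivatives, and $f'_e,f''_{ee}$ are derivatives along a unit vector $e$.
\item Conditional expectations are defined by Gaussian regression. By the \emph{Rice formula} we mean
$$\E\sum_{t\in T:\,Z(t)=z}g(t,X)=\int_T\E\big(|\det Z'(t)|\,g(t,X)\mid Z(t)=z\big)\,p_{Z(t)}(z)\,dt,$$
where $T\subset\R^j$ is compact and $Z$ is a $\mathcal C^2$ field with values in $\R^j$ and non-degenerate marginals, jointly Gaussian with $X$. For bounded continuous $g$ see \cite[Theorem 2]{AW08} and \cite[Proposition 6.5]{AW09}. Both sides are integrals of $g$ against finite measures, so the formula holds for all Borel $g\geq0$.
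\end{itemize}

\section{Records along chords in dimension 2}\label{s2}

We use two sets of hypotheses.

\noindent\textbf{Assumption 1:} $X$ is a centered stationary Gaussian field on $\R^d$ with $\mathcal C^1$ paths, $\Var X(t)=1$ and $\Var X'(t)=I_d$. Its covariance function is $r$ and its spectral measure is $\mu$.

\noindent\textbf{Assumption 2:} In addition, the paths are $\mathcal C^3$ and $\mu$ has a non-zero absolutely continuous part.

A non-zero exponential polynomial vanishes only on a Lebesgue null set. So under Assumption 2 the variables $\partial^\alpha X(t)$, for distinct pairs $(\alpha,t)$ with $|\alpha|\leq3$, are linearly independent.

In this section $d=2$. We set $c^2=\int\lambda_1^4\,d\mu(\lambda)-1\in[0,\infty]$, which agrees with (\ref{PR}), and
$$\tau^2=\Var\big(X'_2(0)\mid X(s,0),\ s\in\R\big),\qquad \kappa=\max(\tau,1/5).$$
We have $\tau\leq1$, with equality if and only if $r'_2(s,0)=0$ for all $s$. This is the case when $r(t_1,t_2)=r(t_1,-t_2)$.

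\begin{theorem}\label{th1}
Let $X$ satisfy Assumption 1, with $c<\infty$ or $\tau=1$. Let $S$ be the Hausdorff limit of connected polygons $S_n$ and $\ell=\liminf_n\sigma_1(\partial S_n)$. For every real $u$,
\begin{equation}\label{main}
\PP\{M_S\geq u\}\leq\Pb(u)+\frac{\ell\,\varphi(u)}{2\sqrt{2\pi}}+\frac{\sigma_2(S)}{2\pi}\big[u^++(1-\kappa)\Delta_c(u)\big]\varphi(u).
\end{equation}
When $\tau=1$ the term $(1-\kappa)\Delta_c(u)$ is absent, even if $c=\infty$.
\end{theorem}

The axes can be rotated, and a compact convex set is a limit of convex polygons. This gives:

\begin{corollary}\label{cor1}
Let $X$ satisfy Assumption 1 and suppose that $r$ is invariant under the reflection in some line. For every compact convex $S\subset\R^2$ and every $u\geq0$,
$$\PP\{M_S\geq u\}\leq\PP_E(u).$$
\end{corollary}

The proof needs two lemmas. Let $I$ be a horizontal segment of length $L>0$ and $A=\{M_I\leq u\}$. We attach to each $t\in I$ a conditional expectation $\E_t$ and a weight $\omega_t$.
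\begin{itemize}
\item If $t$ is an end of $I$, $\E_t$ is conditional on $X(t)=u$ and $\omega_t=\I_{Z_t>0}$, where $Z_t=\pm X'_1(t)$ is the derivative pointing out of $I$.
\item Otherwise $\E_t$ is conditional on $X(t)=u$, $X'_1(t)=0$, and $\omega_t=X''_{11}(t)^-$. In this case $\E_t(\omega_t)=u^++\Delta_c(u)$.
\end{itemize}
Let $\nu_I$ be the length measure on $I$ divided by $\sqrt{2\pi}$, plus a unit mass at each end. Under Assumption 2, Theorem 3 of \cite{AW08} says that $M_I$ has the density $\varphi(u)G(u)$, where
$$G(u)=\int_I\E_t(\omega_t\I_A)\,\nu_I(dt).$$

The first lemma combines the first passage formula of Rychlik \cite{Ry} with a monotonicity argument that goes back to Ylvisaker \cite{Yl}. For earlier non-asymptotic bounds on this density see Diebolt and Posse \cite{DP}.

\begin{lemma}\label{l1}
Under Assumption 2, $G(u)\leq1+Lu^+/\sqrt{2\pi}$ for every $u$. Equivalently,
\begin{equation}\label{defect}
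\int_I\E_t(\omega_t\I_{A^c})\,\nu_I(dt)\geq\frac{L\,\Delta_c(u)}{\sqrt{2\pi}}.
\end{equation}
\end{lemma}

\begin{proof}
Take $I=[0,L]\times\{0\}$, $\xi(s)=X(s,0)$ and $\bar\xi(s)=\max_{[0,s]}\xi$. Define
$$q(u)=\int_0^L\E\big(\xi'(s)^+\I_{\bar\xi(s)\leq u}\mid\xi(s)=u\big)\,ds\ \in\ \big[0,L/\sqrt{2\pi}\big].$$
Given $\xi(s)=u$, we have $\xi(\cdot)=u\,r(\cdot-s,0)+R(\cdot)$, where the law of $R$ does not depend on $u$, and $\xi'(s)=R'(s)$. The constraint $\xi(s')\leq u$ reads
$$R(s')\leq u\,\big(1-r(s'-s,0)\big),$$
and it becomes weaker when $u$ increases. So $q$ is non-decreasing. The same argument applies given $\xi(s)=u$, $\xi'(s)=0$, and then $\xi''(s)^-=(u-R''(s))^+$. So $G$ is non-decreasing too.

The function $\bar\xi$ is Lipschitz, with derivative $\xi'(s)^+\I_{\bar\xi(s)=\xi(s)}$ almost everywhere. Hence, for Borel $g\geq0$,
$$\int_\R g(u)\I_{\xi(0)<u\leq M_I}\,du=\int_0^Lg(\xi(s))\,\xi'(s)^+\I_{\bar\xi(s)=\xi(s)}\,ds.$$
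Taking expectations,
$$\PP\{M_I\geq u\}=\Pb(u)+\varphi(u)q(u)$$
for almost every $u$, and then for every $u$, since $q$ is monotone and the other terms are continuous. Differentiating, we get for almost every $u$
$$G(u)=1+uq(u)-q'(u)\leq1+Lu^+/\sqrt{2\pi}.$$
As $G$ is monotone, the bound holds everywhere. Finally $\int_I\E_t(\omega_t)\,\nu_I(dt)=1+L(u^++\Delta_c(u))/\sqrt{2\pi}$, which gives (\ref{defect}).
\end{proof}

The second lemma serves only to obtain the constant $1/5$. It is not used for Corollary \ref{cor1}.

\begin{lemma}\label{l2}
Let $Y,Z$ be independent standard normal variables, $k\in\R$, $w>0$, and let $p:\R^2\to[0,w]$ be log-concave. Then
$$\E\big(|Y+kZ|\,(w-p(Y,Z))\,\I_{Z>0}\big)\geq\tfrac16\,\E\big((w-p(Y,Z))\,\I_{Z>0}\big).$$
\end{lemma}

\begin{proof}
By symmetry and continuity we may take $k=-\alpha<0$. Put $V=Y-\alpha Z$. Since $w-p=\int_0^w\I_{p\leq s}\,ds$, it is enough to prove $\PP(D)\leq6\,\E(|V|\I_D)$ for $D=\{Z>0,\ (Y,Z)\notin C\}$ with $C$ convex.

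Let $W$ be centered normal with variance at least $1$, and let $J$ be an interval of the form $(-\infty,a)$, or $(a,b)$ with $b\geq1$. Then
\begin{equation}\label{third}
\E(|W|\I_{W\in J})\geq\tfrac13\PP\{W\in J\}.
\end{equation}
This is obvious if $J$ misses $(-1/3,1/3)$. If not, $J$ contains $(1/3,1)$ or $(-1,-1/3)$, so that $\E((|W|-\frac13)\I_{W\in J})\geq p_W(0)(\frac29e^{-1/2}-\frac19)>0$.

The variable $B=Y+Z/\alpha$ is independent of $V$, and $\{Z>0\}=\{V<B\}$. Given $B=b\geq1$, the event $D$ says that $V$ lies in $(-\infty,b)$ minus an interval. By (\ref{third}),
\begin{equation}\label{h1}
\PP(D\cap\{B\geq1\})\leq3\,\E(|V|\I_D).
\end{equation}
Given $Z=z>0$, the event $D$ says that $Y$ lies in $(-\infty,a)\cup(a',\infty)$, for some $-\infty\leq a\leq a'\leq\infty$. The median of $Y$ given $Y<a$ is non-positive, so
$$\E(|Y-\alpha z|\I_{Y<a})\geq\E(|Y|\I_{Y<a})\geq\tfrac13\PP\{Y<a\}.$$
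With $m=\Pb(a')$, and since $\Pb(1)/\varphi(0)>1/3$,
\begin{align*}
\E(|Y-\alpha z|\I_{Y>a'})&\geq\int_0^\infty(m-2s\varphi(0))^+ds=\frac{m^2}{4\varphi(0)}\\
&\geq\frac{\Pb(1)\,(m-\Pb(1))^+}{\varphi(0)}\geq\tfrac13\PP\{a'<Y<1\}.
\end{align*}
Therefore $\PP(D\cap\{Y<1\})\leq3\,\E(|V|\I_D)$. On $D$ we have $B>Y$, so $B\geq1$ or $Y<1$. Adding (\ref{h1}) ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
In Steps 1 to 3, $X$ satisfies Assumption 2, and $S$ is a connected polygon bounded by disjoint simple closed polygonal lines whose vertices have distinct ordinates.

\medskip\noindent
Step 1: Sweeping the polygon. A \emph{chord} is a connected component of a horizontal section of $S$. Call $t\in S$ a \emph{record} if $X(t)=u$ and $X\leq u$ on the whole chord through $t$. Let $N$ be the number of records. We claim that
\begin{equation}\label{sweep}
\PP\{M_S\geq u\}\leq\Pb(u)+\tfrac12\E N.
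\end{equation}
Almost surely no record has the ordinate of a vertex, because the maximum on a fixed chord has a density. Call a record $t$ \emph{lower} if $X<u$ at all points of $S$ close to $t$ with smaller ordinate, and define \emph{upper} records symmetrically. Let $N_-$ and $N_+$ be their numbers. A record of both kinds is a critical point at level $u$ of $X$, or of its restriction to an edge. By Bulinskaya's lemma \cite[Lemma 1]{AW08} there is almost surely no such point, so $N_-+N_+\leq N$.

Let $S^b=S\cap\{t_2\leq b\}$. As $b$ increases the components of $S^b$ grow, and their number changes only at two kinds of vertices $v$. At a \emph{birth} the new component $\{v\}$ appears. At a \emph{junction} two distinct components meet at $v$. Since $S$ is connected, there is exactly one more birth than there are junctions.

Let $n(b)$ be the number of components of $S^b$ that meet $\{X\geq u\}$. It starts at $0$ and ends at $\I_{M_S\geq u}$. It can increase only through a component that meets $\{X\geq u\}$ at ordinate $b$ and not below. Unless this component is a birth vertex, each of its points is a limit of its points of ordinate less than $b$. Then $X\leq u$ on the component, and it contains a lower record of ordinate $b$. On the other hand, at a junction with $X(v)>u$, two components that are already counted become one. Hence
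$$\I_{M_S\geq u}\leq N_-+\sum_{v\ \rm birth}\I_{X(v)\geq u}-\sum_{v\ \rm junction}\I_{X(v)>u},$$
and $\PP\{M_S\geq u\}\leq\Pb(u)+\E N_-$. Sweeping downwards gives the same bound with $N_+$. The average of the two is (\ref{sweep}).

\medskip\noindent
Step 2: The mean number of records. For an end $t$ of a chord, let $k_t=dt_1/dt_2$ along the edge that contains $t$. For the other points let $k_t=0$. Put
$$U_t=X'_2(t)+k_tX'_1(t).$$
On each edge, parametrized by the ordinate, we apply the Rice formula to $X$, whose derivative is $U_t$. In the interior we apply it to $(X,X'_1)$, whose Jacobian at a record has absolute value $|U_t|X''_{11}(t)^-$. In both cases we keep the indicator of the event $A$ of the chord as a weight. By Fubini's theorem,
\begin{equation}\label{EN}
\E N=\varphi(u)\int_\R\sum_{I}J(I)\,db,\qquad J(I)=\int_I\E_t\big(|U_t|\,\omega_t\I_A\big)\,\nu_I(dt),
\end{equation}
where the sum runs over the chords of ordinate $b$. Since $X'(t)$ is independent of $(X(t),X''(t))$, a chord of length $L$ satisfies
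\begin{equation}\label{free}
\int_I\E_t\big(|U_t|\,\omega_t\big)\,\nu_I(dt)=\sum_{t\ {\rm end\ of}\ I}\sqrt{\frac{1+k_t^2}{2\pi}}+\frac L\pi\big(u^++\Delta_c(u)\big).
\end{equation}
Bounding $J(I)$ by (\ref{free}) would give back (\ref{PR}).

\medskip\noindent
Step 3: The contribution of $A^c$. We show that for every $t\in I$,
\begin{equation}\label{gain}
\E_t\big(|U_t|\,\omega_t\I_{A^c}\big)\geq\kappa\sqrt{2/\pi}\;\E_t\big(\omega_t\I_{A^c}\big).
\end{equation}
Write $U_t=U^0+\tau W$, where $U^0$ is a linear functional of the restriction of $X$ to the horizontal line through $t$, and $W$ is standard normal and independent of this restriction. The weight $\omega_t$, the event $A$ and the conditioning involve this restriction only. Since $\E|x+\tau W|\geq\tau\sqrt{2/\pi}$ for all $x$, (\ref{gain}) holds with $\tau$ in place of $\kappa$.

Next let $Y=X'_2(t)$. If $t$ is an end of $I$, put $p(y,z)=\E_t(\I_A\mid Y=y,Z_t=z)$ and $w=1$. Otherwise put $p(y,z)=\E_t(\omega_t\I_A\mid Y=y)$ and $w=\E_t(\omega_t)=\E_t(\omega_t\mid Y=y)$. In both cases $p\leq w$, the conditioned path is an affine function of $(y,z)$ plus a fixed Gaussian process, and the integrand is a log-concave function of the path. Marginals of log-concave functions are log-concave (Pr\'ekopa \cite{Pr}). We apply this with $I$ replaced by a finite subset in the definition of $A$ and pass to the limit, and we find that $p$ is log-concave. Lemma \ref{l2}, with $Z=Z_t$ in the first case and with $k=0$ and an auxiliary $Z$ in the second, gives
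$$\E_t(|U_t|\,\omega_t\I_{A^c})\geq\tfrac16\E_t(\omega_t\I_{A^c}).$$
As $\frac16>\frac15\sqrt{2/\pi}$, (\ref{gain}) is proved.

From (\ref{free}), (\ref{gain}) and (\ref{defect}),
$$J(I)\leq\sum_{t\ {\rm end\ of}\ I}\sqrt{\frac{1+k_t^2}{2\pi}}+\frac L\pi\big(u^++(1-\kappa)\Delta_c(u)\big).$$
In (\ref{EN}), the terms $\sqrt{1+k_t^2}\,db$ add up to $\sigma_1(\partial S)$ and the terms $L\,db$ to $\sigma_2(S)$. With (\ref{sweep}) this gives (\ref{main}), with $\ell=\sigma_1(\partial S)$.

\medskip\noindent
Step 4: General fields and sets. The smoothing must not decrease $\tau$ in the limit, so we do it on the spectral side. Let $\lambda=(\lambda_1,\lambda_2)$ have law $\mu$, $g=\E(\lambda_2\mid\lambda_1)$ and $\eta=\lambda_2-g$. The functions $e^{is\lambda_1}$ span the square integrable functions of $\lambda_1$, so
\begin{equation}\label{tau}
\tau^2=\E\eta^2=\inf_h\int(\lambda_2-h(\lambda_1))^2\,d\mu.
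\end{equation}
Write $[x]_n=x\I_{|x|\leq n}$ and $\eta_n=[\eta]_n-\E([\eta]_n\mid\lambda_1)$. The vectors $([\lambda_1]_n,[g]_n+\eta_n)$ are bounded and symmetric, and they tend to $\lambda$ in $L^2$. For large $n$, let $\lambda^n$ be obtained from them by Gram--Schmidt orthonormalization of the coordinates. Then $\lambda_1^n$ is a function of $\lambda_1$, so the value of (\ref{tau}) for $\lambda^n$ is at least $\E\,\Var(\lambda^n_2\mid\lambda_1)$. This quantity tends to $\tau^2$. If $\tau=1$, then $g=0$ and it equals $1$.

Let $X_n$ have spectral measure $(1-\frac1n)\,{\rm Law}(\lambda^n)+\frac1n\mathcal N(0,I_2)$. It satisfies Assumption 2, and $c_n\to c$. The last expression in (\ref{tau}) is concave in $\mu$ and equals $1$ for $\mathcal N(0,I_2)$. So $\liminf\tau_n\geq\tau$, and $\tau_n=1$ if $\tau=1$. The covariances converge and $\E(X_n(s)-X_n(t))^4\leq3\|s-t\|^4$, so $X_n\to X$ in law in $\mathcal C(S)$. Therefore $\PP\{M_S>u\}$ is at most the right-hand side of (\ref{main}). This side is continuous in $u$, so the same is true of $\PP\{M_S\geq u\}$.

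Any connected polygon is a limit, in Hausdorff distance, area and perimeter, of polygons of the kind used above: add small squares at the points where the boundary touches itself, and move the vertices slightly. Finally, if $S_n\to S$, then $M_{S_n}\to M_S$ and $\limsup\sigma_2(S_n)\leq\sigma_2(S)$. The same limit argument concludes.
\end{proof}

\subsection*{Examples}
\begin{itemize}
\item Corollary \ref{cor1} covers isotropic covariances, elliptic ones (after normalization) and products $r_1(t_1)r_2(t_2)$.
\item A Mat\'ern field with smoothness parameter in $(1,2]$ has $\mathcal C^1$ paths and $c=\infty$. The record bound and the direct method give nothing, while Corollary \ref{cor1} applies.
\item The sets in Theorem \ref{th1} are those of \cite{AP}. So the improvement carries over to the non convex examples of that paper, with holes or whiskers.
\end{itemize}

\subsection*{Can the bound be lowered?}
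\begin{itemize}
\item For a convex body and under Assumption 2, the gap in Corollary \ref{cor1} is super exponentially small (see \cite{TTA} or Theorem \ref{th2}). None of the three coefficients of $\PP_E$ can be decreased.
\item The range $u\geq0$ cannot be enlarged: if $u<0$, then $\PP_E(u)<0$ for a large square.
\item We do not know whether Corollary \ref{cor1} holds at all levels $u\geq0$ without symmetry. The constant $1/5$ has not been optimized.
\end{itemize}

\section{High levels in dimension $d$}\label{s3}

From now on $d\geq2$. For $d\geq3$ a positive threshold is unavoidable, because $\PP_E(u)<0$ for a large cube when $H_{d-1}(u)<0$.

\begin{theorem}\label{th2}
Let $X$ satisfy Assumption 2.
\begin{itemize}
\item[a.] For every convex body $S\subset\R^d$, we have $\PP\{M_S\geq u\}<\PP_E(u)$ for all large $u$, and
$$\lim_{u\to\infty}-\frac2{u^2}\log\big(\PP_E(u)-\PP\{M_S\geq u\}\big)=a(S)\in(1,\infty),$$
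where $a(S)$ is given in Definition \ref{dip} below.
\item[b.] Suppose that $r(t)$ is a strictly decreasing function of $\|t\|$. Then $a(S)=1+1/c^2$, with $c^2=\Var(X''_{11})-1$. Moreover, for each $\delta>0$ there is $u_0$ such that $\PP\{M_S\geq u\}<\PP_E(u)$ for all $u\geq u_0$ and all compact convex sets $S$ of diameter at least $\delta$.
\end{itemize}
\end{theorem}

A lower bound for this rate, with the error in absolute value, is the main result of \cite{TTA}. What we add is the sign of the error and the exact value of the rate. In dimension 1, equivalents of the error are known, see \cite{ABW}.

\begin{corollary}\label{cor2}
There is a number $u_0(d,\delta)$ with the following property. Let $S\subset\R^d$ be compact and convex, of diameter at least $\delta$. Let $X$ be any continuous centered Gaussian field on $S$ with unit variance and ${\rm Cov}(X(s),X(t))\geq e^{-\|s-t\|^2/2}$. Then $\PP\{M_S\geq u\}$ is less than the right-hand side of (\ref{PE}) for all $u\geq u_0(d,\delta)$.
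\end{corollary}

This follows from part b for $r(t)=e^{-\|t\|^2/2}$ and Slepian's inequality \cite[Chapter 2]{AW09}. By Jensen's inequality it applies to every covariance $\int e^{-v\|t\|^2/2}\,m(dv)$ with $m$ a probability measure of mean $1$ on $[0,\infty)$, such as the normalized Mat\'ern and Cauchy covariances.

The idea of the proof is that extra components of the excursion set increase its Euler characteristic, that holes may decrease it, and that holes are exponentially rarer.

Let $\HH$ be the reproducing kernel Hilbert space of $X$, with norm $\|\cdot\|_\HH$, and let $r_s=r(\cdot-s)$. If $K$ is a convex body, the closed balls of $\HH$ are compact in $\mathcal C^2(K)$ \cite{Le}. So for a closed set $\FF\subset\mathcal C^2(K)$, the infimum
$$\mathcal I(\FF)=\inf\{\|f\|_\HH^2:\ f\in\HH,\ f|_K\in\FF\}$$
is attained when it is finite.

\begin{definition}\label{dip}
A dip of a $\mathcal C^2$ function $f$ in $K$ is either
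\begin{itemize}
\item a segment $[x,y]\subset K$, $x\neq y$, with $f(x)=f(y)=1$ and $f\leq1$ on $[x,y]$; or
\item a pair $(s,\pm e)$, with $s\in K$, $\|e\|=1$, $f(s)=1$, $f'_e(s)=0$ and $f''_{ee}(s)\geq0$.
\end{itemize}
Its direction is that of $y-x$, or of $e$. We denote by $a(K)$ the minimum of $\|f\|_\HH^2$ over the functions $f\in\HH$ that have a dip in $K$.
\end{definition}

By Taylor's formula, if $f_n\to f$ in $\mathcal C^2(K)$, any sequence of dips of the $f_n$ has a subsequence that converges, with its direction, to a dip of $f$. So the sets of functions defined below in terms of dips are closed. We also note that
\begin{equation}\label{star}
\text{if } f(x)\geq1,\ f(y)\geq1\text{ and }\min_{[x,y]}f<1,\text{ then a subsegment of $[x,y]$ is a dip.}
\end{equation}
With $c_e^2=\Var(X''_{ee})-1>0$, put
$$f_{s,e}=r_s+\frac{r_s+(r_s)''_{ee}}{c_e^2},\qquad g_{x,y}=\frac{r_x+r_y}{1+r(x-y)}.$$
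Their squared norms are $1+1/c_e^2$ and $2/(1+r(x-y))$, both larger than $1$. The next lemma is an analogue of the alternative between local and global overlap for the critical radius of a tube, see \cite{JJ}.

\begin{lemma}\label{l3}
Let $f$ have a dip in $K$ and $\|f\|_\HH^2=a(K)$. Then $f$ has only one dip in $K$, and one of the following holds.
\begin{itemize}
\item[(i)] $f=f_{s,e}$ with $s\in K$, $f<1$ on $K\setminus\{s\}$, and $f''(s)$ is negative definite on $e^\perp$.
\item[(ii)] $f=g_{x,y}$ with $x\neq y$ in $K$. On $K$, the point $x$ is a local maximum of $r_y$ and a strict local maximum of $f$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $(s,\pm e)$ is a dip of $f$. The functionals $f(s)$, $f'_e(s)$ and $f(s)+f''_{ee}(s)$ are represented by orthogonal vectors of norms $1$, $1$ and $c_e$. The dip requires them to be $=1$, $=0$ and $\geq1$. Minimality forces $f=f_{s,e}$.

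Suppose that $[x,y]$ is a dip of $f$. If $f$ were equal to $1$ on this segment, we would have $f=f_{s,e}$ for all its points $s$, which contradicts linear independence. So $\min_{[x,y]}f<1$. By (\ref{star}), $f$ is a local minimizer of the norm on the affine space $\{g:\ g(x)=g(y)=1\}$. Hence $f=g_{x,y}$.

By linear independence, the functions $f_{s,e}$ and $g_{x,y}$ attached to different dips are different. This proves that the dip is unique.

In the first case $f'(s)=0$, so uniqueness gives $f''_{e'e'}(s)<0$ for all unit vectors $e'\neq\pm e$. For $0<\eta<1$, the function $(1-\eta)f+\eta r_s$ then has a strict local maximum at $s$, with value $1$. Its norm is smaller than that of $f$, so it has no dip in $K$. By (\ref{star}) it is less than $1$ on $K\setminus\{s\}$. Letting $\eta\to0$, we get $f\leq1$ on $K$. If $f(x)=1$ for some $x\neq s$ in $K$, then $[s,x]$ would be a second dip. This proves (i).

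In the second case let $x'\in K\setminus\{x\}$ be close to $x$. By continuity $\min_{[x',y]}g_{x',y}<1$, so $g_{x',y}$ has a dip. Comparing norms, $r(x'-y)\leq r(x-y)$. Since $r(x'-x)<1$, we get $f(x')<1$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Step 1: Morse theory. Let $Q$ be a convex polytope with non-empty interior and $\mathcal E=\{t\in Q:\ X(t)\geq u\}$, with $u>0$. A point $t$ in the relative interior of a face $F$ is \emph{critical} if $X'(t)$ belongs to the outer normal cone of $Q$ at $F$. Its \emph{index} is the number of positive eigenvalues of the Hessian of $X|_F$.

We use two facts from \cite[Corollary 9.3.5 and Theorem 12.4.2]{AT}. First, $\E\chi(\mathcal E)=\PP_E(u)$, computed for $Q$. Second, almost surely $\mathcal E$ is a compact neighborhood retract, and $\chi(\mathcal E)$ is the sum of $(-1)^{\rm index}$ over its finitely many critical points. This formula involves $X$ only near $\mathcal E$, so it holds for each connected component separately.

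Let $\beta$ be the number of components of $\mathcal E$. Call a component $C$ \emph{bad} if $\chi(C)\leq0$, and let $N_b$ be the number of critical points of positive index in bad components. Every component contains a local maximum, which has index $0$. So $\chi(\mathcal E)\geq\beta-N_b$, and
\begin{equation}\label{balance}
\PP_E(u)-\PP\{M_Q\geq u\}\geq\E(\beta-1)^+-\E N_b.
\end{equation}

\emph{If $C$ is bad, then $X/u$ has two dips with orthogonal directions in the convex hull of $C$.} Indeed, let $e$ be a unit vector. The map $t\mapsto\langle t,e\rangle$ sends $C$ onto an interval. By the Vietoris--Begle theorem \cite[Section 6.9]{Sp}, a continuous surjection between compact metric spaces with acyclic fibres induces an isomorphism in \v Cech cohomology. Since $\chi(C)\neq1$, some fibre is not convex. So there are $x,y\in C$ with $y-x\perp e$ and $[x,y]\not\subset C$. As $C$ is a component of $\mathcal E$ and $Q$ is convex, $X<u$ somewhere on $[x,y]$. By (\ref{star}) there is a dip orthogonal to $e$. Repeating the argument with $e$ the direction of this dip gives the second one.

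\medskip\noindent
Step 2: Producing two components. Suppose that $f=f_{s,e}$ is as in Lemma \ref{l3}(i), and that $B(s,\rho)\subset K$. Let
$$\Sigma=\partial B(s,\rho)\cup\big(B(s,\rho)\cap(s+e^\perp)\big).$$
For small $\eta>0$, the function $(1+\eta)f-\eta r_s$ has value $1$ and zero gradient at $s$, and its second derivative along $e$ is $\eta$. It is at most $1$ on $\Sigma$: near $s$ because its Hessian on $e^\perp$ stays negative definite, and elsewhere because $f<1$. We multiply it by a constant slightly less than $1$. For any $a'>a(K)$ this gives $g\in\HH$ and points $x_\pm=s\pm he$, with $0<h<\rho$, such that
\begin{equation}\label{sep}
\|g\|_\HH^2<a',\qquad g(x_\pm)>1>\max_\Sigma g,\qquad\Sigma\text{ separates }x_+\text{ from }x_-\text{ in }K.
\end{equation}
In case (ii), (\ref{sep}) holds with $\Sigma=K\cap\partial B(x,\rho)$ and $g=(1+\eta)f$, for $\rho$ and then $\eta$ small, and with $x_\pm$ interior points of $K$ close to $x$ and $y$.

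By the Cameron--Martin formula and Jensen's inequality, for $\epsilon>0$,
$$\PP\Big\{\sup_K|X-ug|<\epsilon u\Big\}\geq e^{-u^2\|g\|_\HH^2/2}\,\PP\Big\{\sup_K|X|<\epsilon u\Big\}.$$
Hence, for large $u$,
\begin{equation}\label{low}
\PP\big\{X(x_+)>u,\ X(x_-)>u,\ M_\Sigma<u\big\}\geq\tfrac12e^{-a'u^2/2}.
\end{equation}

\medskip\noindent
Step 3: Proof of a. Let $K_0$ be a ball centered at $0$ that contains $S-S$. Let $\FF$ be the closed set of the $f\in\mathcal C^2(K_0)$ that have, for some $t\in S$, two dips with orthogonal directions in $S-t$. By stationarity and Lemma \ref{l3}, $\mathcal I(\FF)>a(S)$. Choose
$$a(S)<a'<a''<\mathcal I(\FF).$$
By Step 1 and Lemma \ref{l4} of Section \ref{s4}, for large $u$ and all polytopes $Q\subset S$,
$$\E N_b\leq e^{-a''u^2/2}\sum_jV_j(S).$$
Now apply Step 2 with $K=S$. In case (i) we may take $s$ in the interior of $S$, since the norm of $f_{s,e}$ does not depend on $s$. If $Q$ contains $x_\pm$, then $\beta\geq2$ on the event in (\ref{low}). So the right-hand side of (\ref{balance}) is at least $\frac14e^{-a'u^2/2}$, for $u$ beyond a threshold that does not depend on $Q$. Let $Q$ increase to $S$. The $V_j$ are continuous, so
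$$\PP\{M_S>u\}\leq\PP_E(u)-\tfrac14e^{-a'u^2/2}$$
for large $u$. By continuity in $u$, the same bound holds for $\PP\{M_S\geq u\}$. Here $a'$ is arbitrarily close to $a(S)$.

For the opposite estimate, observe that if $X/u$ has no dip in $S$, then $\mathcal E$ is convex or empty by (\ref{star}), and $\chi(\mathcal E)=\I_{M_Q\geq u}$. In all cases $\chi(\mathcal E)$ is at most the number of critical points. We apply Lemma \ref{l4} to the set of functions with a dip in some $S-t$, $t\in S$, and let $Q$ increase to $S$. For every $0<a<a(S)$ and large $u$, this gives $\PP_E(u)-\PP\{M_S\geq u\}\leq e^{-au^2/2}\sum_jV_j(S)$.

\medskip\noindent
Step 4: Proof of b. Case (ii) of Lemma \ref{l3} cannot occur, because $r_y$ increases strictly from $x$ to $y$. So $a(K)=1+1/c^2$ for every convex body $K$, and all the $f_{s,e}$ with $s\in K$ are minimizers.

Take $\rho=\delta/4$ and $K=B(0,\rho)$. Let $\FF_1$ be the set of functions with two dips of orthogonal directions in $K$, and
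$$\FF_2=\Big\{f:\ f(0)\geq1,\ \max_ef''_{ee}(0)\geq0,\ \max_{\partial K}f\geq1\Big\}.$$
If $f\in\HH$ belongs to $\FF_2$, Bessel's inequality gives, for some $e$,
$$\|f\|_\HH^2\geq f(0)^2+\big(f(0)+f''_{ee}(0)\big)^2/c^2\geq1+1/c^2.$$
Equality would force $f=f_{0,e}$, which is less than $1$ on $\partial K$. Together with Lemma \ref{l3}, this allows us to choose
$$1+1/c^2<a'<a''<\mathcal I(\FF_1\cup\FF_2).$$
Let $t$ be a critical point of positive index in a bad component $C$. If $C\subset B(t,\rho)$, then $X(t+\cdot)/u\in\FF_1$. If not, $C$ meets $\partial B(t,\rho)$ and $X(t+\cdot)/u\in\FF_2$. By Lemma \ref{l4}, for large $u$ and all $Q$,
$$\E N_b\leq e^{-a''u^2/2}\sum_jV_j(Q).$$

Let $Q$ have diameter at least $\delta$, and let $y_1,\dots,y_n$ be a maximal family of points of $Q$ with mutual distances greater than $\delta$. The balls $B(y_i,1+\delta)$ cover $Q+B(0,1)$, so Steiner's formula gives $\sum_jV_j(Q)\leq C_{d,\delta}\,n$. Each $y_i$ is an end of a segment of length $\delta/2$ contained in $Q$. Let $s_i$ be its midpoint and $e_i$ its direction. The balls $B(s_i,\rho)$ are disjoint.

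Consider the event (\ref{low}) for $K$ and $f_{0,e}$, and move it by an isometry that sends $(0,e)$ to $(s_i,e_i)$. Its probability is unchanged, and when it occurs $\mathcal E$ has two components inside $B(s_i,\rho)$. So $(\beta-1)^+$ is at least the number of these $n$ events that occur. By (\ref{balance}), for $u$ beyond a threshold that does not depend on $Q$,
$$\PP_E(u)-\PP\{M_Q\geq u\}\geq n\Big(\tfrac12e^{-a'u^2/2}-C_{d,\delta}\,e^{-a''u^2/2}\Big)\geq\tfrac14e^{-a'u^2/2}.$$
It remains to let $Q$ decrease to $S$.
\end{proof}

\section{Estimation of the number of exceptional critical points}\label{s4}

The proof of Theorem \ref{th2} relied on the following bound, which is uniform in the polytope.

\begin{lemma}\label{l4}
Let $X$ satisfy Assumption 2. Let $K$ be a ball centered at $0$, $\FF\subset\mathcal C^2(K)$ a closed set, and $0<a<\mathcal I(\FF)$. There is $u_1$ such that, for all $u\geq u_1$ and all convex polytopes $Q$ with non-empty interior,
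$$\E\,{\rm card}\{t\in Q:\ t\text{ is critical},\ X(t+\cdot)/u\in\FF\}\leq e^{-au^2/2}\sum_{j=0}^dV_j(Q).$$
\end{lemma}

\begin{proof}
Fix $a<b<\mathcal I(\FF)$ and $a/b<\theta<1$. The set $\{\|f\|_\HH^2\leq b\}$ is compact in $\mathcal C^2(K)$ and disjoint from $\FF$, so its distance to $\FF$ exceeds some $\epsilon>0$. Write
$$X=X(0)\,r-\sum_{i=1}^dX'_i(0)\,r'_i+R,$$
with $R$ independent of $(X(0),X'(0))$. The functions $r,r'_1,\dots,r'_d$ are orthonormal in $\HH$, and their orthogonal complement $\HH_0$ is the reproducing space of $R$. For large $u$, $\PP\{\|R\|_{\mathcal C^2(K)}\leq\epsilon u\}\geq1/2$. The Gaussian isoperimetric inequality \cite{Le} then says that, for every $x\geq0$, with probability at least $\Phi(x)$ the field $R$ is within $\epsilon u$ of the ball of radius $x$ of $\HH_0$. Taking $x^2=bu^2-v^2-\|\zeta\|^2$, we obtain
\begin{equation}\label{iso}
\PP\{X/u\in\FF\mid X(0)=v,\ X'(0)=\zeta\}\leq\exp\big(-(bu^2-v^2-\|\zeta\|^2)/2\big).
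\end{equation}
If $bu^2-v^2-\|\zeta\|^2<0$, then (\ref{iso}) is trivially true.

Let $F$ be a face of dimension $j$, with normal cone $N_F$ and external angle $\gamma(F)$. We apply the Rice formula to the gradient of $X|_F$; for $j=0$ the determinant is $1$ and the formula is immediate. By stationarity, the contribution of $F$ is
$$\frac{\sigma_j(F)}{(2\pi)^{(d+1)/2}}\int_\R\int_{N_F}\E\big(|\det X''_F(0)|\,\I_{X/u\in\FF}\mid X(0)=v,X'(0)=\zeta\big)\,e^{-(v^2+\|\zeta\|^2)/2}\,d\zeta\,dv,$$
where $X''_F$ is the Hessian in the directions of $F$. Under the conditioning, $X''_F(0)$ is $-vI_j$ plus a centered Gaussian matrix whose variances are bounded independently of $F$. By H\"older's inequality and (\ref{iso}), the contribution is at most
$$C\,\sigma_j(F)\,e^{-\theta bu^2/2}\int_\R\int_{N_F}(1+|v|)^de^{-(1-\theta)(v^2+\|\zeta\|^2)/2}\,d\zeta\,dv\leq C'\sigma_j(F)\gamma(F)\,e^{-\theta bu^2/2},$$
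because the integrand is radial in $\zeta$. The constants do not depend on $Q$ or $u$. Since $V_j(Q)=\sum_{\dim F=j}\sigma_j(F)\gamma(F)$ \cite{Sch} and $\theta b>a$, the lemma follows.
\end{proof}

\section{Numerical comparison}\label{s5}

For an isotropic planar field and $u\geq0$, the bounds (\ref{PR}) and (\ref{main}) differ only by the coefficient of $\sigma_2(S)\varphi(u)/2\pi$. Some values of this coefficient are given below.
\begin{center}
\begin{tabular}{l|ccc}
 & $u=1$ & $u=2$ & $u=3$\\ \hline
bound (\ref{PR}), $c=2$ & 1.40 & 2.17 & 3.06\\
bound (\ref{PR}), $c=5$ & 2.53 & 3.15 & 3.84\\
bound (\ref{PR}), $c=10$ & 4.51 & 5.07 & 5.67\\
Theorem \ref{th1}, any $c$ & 1 & 2 & 3
\end{tabular}
\end{center}
The gain is largest for rough fields and moderate levels, and it is unbounded as $c\to\infty$.

The six experiments of \cite[Section 5]{AP} concern isotropic fields on squares. In all of them Corollary \ref{cor1} gives
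$$\PP\{M_S\geq u\}\leq\PP_E(u)<\PP_R(u)\qquad\text{for all }u\geq0,$$
so $\PP_E$ is the closer of the two to the true value. In dimension 3, under the hypotheses of Theorem \ref{th2} or of Corollary \ref{cor2}, both correction terms of \cite[Theorem 2]{AP} can be deleted at high levels. Finding an explicit threshold there remains open.

\begin{thebibliography}{99}
\bibitem{AT} R. J. Adler and J. E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.
\bibitem{ABW} J.-M. Aza\"\i s, J.-M. Bardet and M. Wschebor. On the tails of the distribution of the maximum of a smooth stationary Gaussian process. \emph{ESAIM Probab. Stat.} 6, 2002.
\bibitem{AP} J.-M. Aza\"\i s and V.-H. Pham. The record method for two and three dimensional parameters random fields. arXiv:1302.1017, 2013.
\bibitem{AP2} J.-M. Aza\"\i s and V.-H. Pham. Asymptotic formula for the tail of the maximum of smooth stationary Gaussian fields on non locally convex sets. \emph{Stochastic Process. Appl.} 126, 2016. arXiv:1306.3397.
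\bibitem{AW08} J.-M. Aza\"\i s and M. Wschebor. A general expression for the distribution of the maximum of a Gaussian field and the approximation of the tail. \emph{Stochastic Process. Appl.} 118, 2008. Numbering as in arXiv:math/0607041.
\bibitem{AW09} J.-M. Aza\"\i s and M. Wschebor. \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.
\bibitem{DP} J. Diebolt and C. Posse. On the density of the maximum of smooth Gaussian processes. \emph{Ann. Probab.} 24, 1996.
\bibitem{JJ} S. Johansen and I. M. Johnstone. Hotelling's theorem on the volume of tubes: some illustrations in simultaneous inference and data analysis. \emph{Ann. Statist.} 18, 1990.
\bibitem{Le} M. Ledoux. Isoperimetry and Gaussian analysis. \emph{Lecture Notes in Math.} 1648, Springer, 1996.
\bibitem{Me} C. Mercadier. Numerical bounds for the distributions of the maxima of some one- and two-parameter Gaussian processes. \emph{Adv. in Appl. Probab.} 38, 2006.
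\bibitem{Pi} V. I. Piterbarg. \emph{Asymptotic Methods in the Theory of Gaussian Processes and Fields}. Amer. Math. Soc., 1996.
\bibitem{Pr} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 1973.
\bibitem{Ry} I. Rychlik. New bounds for the first passage, wave-length and amplitude densities. \emph{Stochastic Process. Appl.} 34, 1990.
\bibitem{Sch} R. Schneider. \emph{Convex Bodies: the Brunn--Minkowski Theory}, second edition. Cambridge University Press, 2014.
\bibitem{Sp} E. H. Spanier. \emph{Algebraic Topology}. McGraw-Hill, 1966.
\bibitem{Sun} J. Sun. Tail probabilities of the maxima of Gaussian random fields. \emph{Ann. Probab.} 21, 1993.
\bibitem{TTA} J. Taylor, A. Takemura and R. J. Adler. Validity of the expected Euler characteristic heuristic. \emph{Ann. Probab.} 33, 2005.
\bibitem{Yl} N. D. Ylvisaker. The expected number of zeros of a stationary Gaussian process. \emph{Ann. Math. Statist.} 36, 1965.
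\end{thebibliography}
\end{document}
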